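\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{algo}{Algorithm}

\title{\Large Existence of maximum likelihood estimates for\\ binary mixed models via a separation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In binary regression with fixed effects, the maximum likelihood estimate exists precisely when the data are not separated, and this can be checked by linear programming. We address the problem of finding the corresponding result for generalized linear mixed models, where the variance parameters may also diverge and the likelihood need not be log-concave. We define a notion of separation that covers nested and crossed factors and correlated random slopes, and prove that its absence is necessary and sufficient for all likelihood regions to be compact. For models with independent scalar random effects, the same condition is necessary and sufficient for the estimate to exist under every offset. A short sequence of linear programs decides the condition and identifies the linear predictors that the likelihood keeps bounded. The analogy with fixed effects ends there. For separated data with a prescribed offset the estimate may or may not exist, and we prove that deciding which is \#P-hard, even for a logistic or probit model whose only parameter is one variance.
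\end{abstract}

\section{Introduction}

Infinite parameter estimates are a familiar hazard in the analysis of binary data. For generalized linear models the phenomenon is fully understood: under standard conditions on the link, the maximum likelihood estimate exists if and only if no hyperplane separates the successes from the failures, completely or quasi-completely (Silvapulle, 1981; Albert and Anderson, 1984). The criterion involves neither the link nor any offset, and it can be verified by linear programming before the model is fitted (Santner and Duffy, 1986). Sablica et al.\ (2026) have extended this theory to a wide class of categorical response models.

When observations are grouped, it is usual to add normally distributed random effects to the linear predictor (Breslow and Clayton, 1993). Infinite estimates occur in these models too, and penalties have been designed to prevent them (Sterzinger and Kosmidis, 2023). To our knowledge, however, no counterpart of the separation theorem has been available. The closest earlier result is that of Natarajan and McCulloch (1995), who related the propriety of the posterior distribution of a variance component to the dimension of a polyhedral cone determined by the responses. The cone in our definition of separation generalizes theirs.

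The main difficulty is that neither of the two obvious fixed effects criteria is correct. If the random effects are ignored, divergence of the variances is missed. If they are treated as fixed, a single block consisting only of successes gives quasi-complete separation, although such a block is usually harmless in the mixed model. Moreover, without log-concavity, a direction in which the likelihood fails to decay does not rule out a finite maximum elsewhere.

We give a criterion that characterizes compactness of the likelihood regions for general models (Theorem~\ref{thm:compact}) and existence of the estimate under all offsets for variance component models (Theorem~\ref{thm:offset}). It can be decided in polynomial time (Theorem~\ref{thm:lp}). We then show that, unless $\mathrm{P}=\mathrm{P}^{\#\mathrm{P}}$, no polynomial-time criterion characterizes existence for one prescribed offset (Theorem~\ref{thm:hard}). The possible behaviours are illustrated in Section~\ref{sec:examples}.

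\section{Preliminaries}

\subsection{Generalized linear mixed models for binary responses}

Let $y_1,\ldots,y_n\in\{0,1\}$ be the responses, and write $s_i=2y_i-1$. The model has $G$ random terms. The $g$th term has $m_g$ levels, with effects $u_{gl}\sim N(0,\Sigma_g)$ of dimension $q_g$ $(l=1,\ldots,m_g)$, and all the $u_{gl}$ are independent. Given these effects, the responses are independent with
\begin{equation}\label{eq:model}
\pr(y_i=1\mid u)=F(\eta_i),\qquad
\eta_i=o_i+x_i^\T\beta+\sum_{g=1}^G\sum_{l=1}^{m_g}z_{igl}^\T u_{gl}.
\end{equation}
The vectors $x_i\in\R^p$ and $z_{igl}\in\R^{q_g}$ and the offset $o=(o_1,\ldots,o_n)$ are known. The $z_{igl}$ are arbitrary, so \eqref{eq:model} includes nested, crossed, multiple membership and paired comparison structures. Each $\Sigma_g$ is an unrestricted positive semidefinite matrix. If every $q_g=1$, we speak of a \emph{variance component model}. This class includes random intercepts for any number of factors, and uncorrelated random slopes.

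We make two assumptions throughout.

\begin{assumption}\label{ass:link}
The inverse link $F$ is a continuous, strictly increasing distribution function on $\R$, and $\int e^{\lambda_0|t|}\,dF(t)<\infty$ for some $\lambda_0>0$.
\end{assumption}

\begin{assumption}\label{ass:rank}
The $x_i$ span $\R^p$ and, for each $g$, the $z_{igl}$ span $\R^{q_g}$.
\end{assumption}

The logit, probit and complementary log-log links satisfy Assumption~\ref{ass:link}. Assumption~\ref{ass:rank} removes parameters that do not enter the model.

\subsection{Likelihood}

Let $A_g=\Sigma_g^{1/2}$ and $\theta=(\beta,A_1,\ldots,A_G)$. The parameter space $\Theta$ is then a closed cone in a Euclidean space. We may write $u_{gl}=A_g\xi_{gl}$, where $\xi=(\xi_{gl})$ is a standard normal vector. Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent of each other and of $\xi$, with distribution $F$, and put $e_i=s_i\varepsilon_i$. The likelihood is
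\begin{equation}\label{eq:lik}
L(\theta)=\pr(e_i<s_i\eta_i,\ i=1,\ldots,n).
\end{equation}
It is positive and, by dominated convergence, continuous on $\Theta$.

We say that the maximum likelihood estimate \emph{exists} if $L$ attains its supremum on $\Theta$. Thus zero variances and singular covariance matrices count as finite estimates. A \emph{likelihood region} is a set $\{\theta\in\Theta:L(\theta)\ge c\}$ with $c>0$.

\section{Separation and overlap in mixed models}

\subsection{Compact likelihood regions}

For $b\in\R^p$ and a collection $v=(v_{gl})$ with $v_{gl}\in\R^{q_g}$, define
\[
t_i(b,v)=x_i^\T b+\sum_{g,l}z_{igl}^\T v_{gl}.
\]

\begin{definition}\label{def:sep}
A set $\mathcal N\subseteq\{1,\ldots,n\}$ is \emph{separable} if there exist $b\in\R^p$, linear subspaces $U_g\subseteq\R^{q_g}$ and vectors $v_{gl}\in U_g$ such that
\begin{alignat}{2}
&s_it_i(b,v)>0 &\qquad&(i\in\mathcal N),\label{eq:strict}\\
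&x_i^\T b=0,\quad z_{igl}\perp U_g\ \text{ for all } g,l &&(i\notin\mathcal N).\label{eq:null}
\end{alignat}
The data are \emph{separated} if some nonempty set is separable. Otherwise they \emph{overlap}.
\end{definition}

When $G=0$ this is the usual definition. When $G>0$, condition \eqref{eq:null} is stronger than $t_i(b,v)=0$. An observation that is not strictly separated must be unaffected by every random effect in the subspaces $U_g$, and not only by the chosen values $v_{gl}$.

\begin{theorem}[Compactness]\label{thm:compact}
For any offset, all likelihood regions of model \eqref{eq:model} are compact if and only if the data overlap. In particular, overlap implies that the maximum likelihood estimate exists.
\end{theorem}

The condition has a simple form for random intercepts.

\begin{corollary}[Random intercepts]\label{cor:int}
Consider a variance component model in which, for each $i$ and $g$, some $z_{igl}$ is nonzero. The data overlap if and only if both of the following hold:

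(i) there is no $b\ne0$ with $s_ix_i^\T b\ge0$ for all $i$;

(ii) there is no $(b,v)$ with $s_it_i(b,v)>0$ for all $i$.
\end{corollary}

Thus the model without random effects must be free of both complete and quasi-complete separation, whereas the model with the levels treated as fixed need only be free of complete separation. For one blocking factor, (ii) fails exactly when some $b$ ranks every success strictly above every failure in the same block.

\subsection{Existence under all offsets}

For fixed effects models, existence of the estimate under one offset is equivalent to existence under all offsets. For mixed models these properties differ, and it is the second that is governed by separation.

\begin{theorem}[Existence]\label{thm:offset}
In a variance component model, the maximum likelihood estimate exists for every offset $o\in\R^n$ if and only if the data overlap.
\end{theorem}

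Consequently, for these models, overlap is the weakest possible sufficient condition for existence among all conditions that do not refer to the offset.

\subsection{Detection by linear programming}

Definition~\ref{def:sep} involves a search over subspaces, but this search can be avoided.

\begin{theorem}[Detection]\label{thm:lp}
(i) There is a separable set $\mathcal N^*$, possibly empty, that contains every separable set. Algorithm~\ref{alg:lp} finds it by solving at most $p+\sum_gq_g+2$ linear programs, and so runs in polynomial time for rational data.

(ii) The function $\theta\mapsto E_\theta(\eta_i^2)$ is bounded on every likelihood region if and only if $i\notin\mathcal N^*$.
\end{theorem}

The data overlap precisely when $\mathcal N^*=\emptyset$. Otherwise, part (ii) identifies the linear predictors whose means and variances the likelihood still controls. The algorithm is given in Appendix~1, and all proofs are in Appendix~2.

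\section{Existence for separated data}

\subsection{A single blocking factor}

Suppose that there is one random intercept per block, with variance $\sigma^2$. Let $\mathcal S_{l1}$ and $\mathcal S_{l0}$ index the successes and failures in the $l$th block. Define
\begin{equation}\label{eq:Linf}
L_\infty(b)=\prod_l\max\Big\{0,\ \Phi\Big(\min_{i\in\mathcal S_{l1}}x_i^\T b\Big)-\Phi\Big(\max_{i\in\mathcal S_{l0}}x_i^\T b\Big)\Big\},
\end{equation}
where $\Phi$ is the standard normal distribution function, $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. For the logistic model, the factors in \eqref{eq:Linf} were obtained by Waite and Woods (2015, Theorem~1) as large-variance limits of block outcome probabilities.

\begin{proposition}\label{prop:boundary}
Suppose that condition (i) of Corollary~\ref{cor:int} holds. Then $L_\infty$ is log-concave and
\[
\limsup_{\|\theta\|\to\infty}L(\theta)=\sup_bL_\infty(b).
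\]
The maximum likelihood estimate exists if and only if $L(\theta)\ge\sup_bL_\infty(b)$ for some $\theta\in\Theta$.
\end{proposition}

For separated data, therefore, existence is a comparison between two positive numbers. It can go either way, as Examples 1 and 2 show.

\subsection{Computational complexity}

The next result shows that in general this kind of comparison cannot be replaced by a tractable test.

\begin{theorem}[Hardness]\label{thm:hard}
Let $F$ be the logistic or the standard normal distribution function. Consider model \eqref{eq:model} with no fixed effects, zero offset, $G=q_1=1$ and rational $z_{i1l}$. Deciding whether the maximum likelihood estimate exists is \#P-hard under polynomial-time Turing reductions.
\end{theorem}

The proof uses the theorem of Brightwell and Winkler (1991) that counting the linear extensions of a finite partial order is \#P-complete. It also uses the standard fact that this count, divided by the number of permutations, is the probability that independent standard normal variables respect the order.

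\section{Examples}\label{sec:examples}

\subsection{Example 1: Matched pairs with no estimate}

Each block contains a control unit, $x=(1,0)^\T$, and a treated unit, $x=(1,1)^\T$. There is a random intercept and no offset. Suppose that the outcomes $(0,0)$, $(0,1)$ and $(1,1)$ are all observed, but $(1,0)$ is not. Both responses occur under each treatment, so the ordinary binary regression is not separated. Nevertheless, condition (ii) of Corollary~\ref{cor:int} fails.

For $b=(b_0,b_1)^\T$ with $b_1>0$, the three factors in \eqref{eq:Linf} are $1-\Phi(b_0+b_1)$, $\Phi(b_0+b_1)-\Phi(b_0)$ and $\Phi(b_0)$. These can be made equal to the observed proportions, so $\sup_bL_\infty(b)$ is the maximum of the unrestricted multinomial likelihood. Every $\theta\in\Theta$ gives positive probability to $(1,0)$, and so has a smaller likelihood. Hence the estimate does not exist, whatever the link. Adding one pair with outcome $(1,0)$ restores overlap.

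\subsection{Example 2: Separated data with an estimate}

Take a symmetric link, one covariate, no fixed intercept, no offset and a random intercept. The first block has covariate values $(-1,1)$ and responses $(0,1)$. The second has a single unit, with covariate value $1$ and response $0$.

Let $\pi=E\{F(\beta+u)\}$. Since $F(\beta-u)$ decreases and $F(\beta+u)$ increases in $u$,
\[
L(\theta)=E\{F(\beta-u)F(\beta+u)\}(1-\pi)\le\pi^2(1-\pi)\le4/27.
\]
Equality holds at $\sigma=0$ and $F(\beta)=2/3$, so the estimate exists. However, the data are separated, and
\[
\sup_bL_\infty(b)=\max_{1/2\le\pi\le1}(2\pi-1)(1-\pi)=1/8.
\]
Every likelihood region with $c<1/8$ is unbounded and, by Theorem~\ref{thm:offset}, there is an offset under which the estimate ceases to exist.

\subsection{Example 3: Correlated random intercepts and slopes}

Let the fixed and random regressors both be $(1,w)^\T$, with an unrestricted $2\times2$ covariance matrix. In the first data set, block 1 has $w=(0,0)$ and responses $(0,1)$, while block 2 has $w=(1,2)$ and responses $(1,0)$. The units of block 1 cannot be strictly separated, so \eqref{eq:null} confines $b$ and $U_1$ to the slope axis. The units of block 2 then cannot be strictly separated either. The data overlap and the estimate exists.

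In the second data set, replace block 2 by two blocks with $w=(1,2)$, having responses $(1,1)$ and $(0,0)$. Their four units form a separable set, with $b=0$ and $U_1$ the slope axis.

For both data sets, the model without random effects is not separated, and the model with fixed block intercepts and slopes is quasi-completely but not completely separated. The type of separation in these two fixed effects models therefore does not determine overlap when there are random slopes.

\section{Discussion}

The classical separation theorem makes three assertions about one condition: it characterizes compact likelihood regions, it characterizes existence of the estimate irrespective of the offset, and it is decidable by linear programming. All three extend to variance component models under Definition~\ref{def:sep}, and the first and third extend to correlated random effects. For a prescribed offset, Theorem~\ref{thm:hard} shows that an efficient characterization of existence is not to be expected.

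Two limitations should be noted. We have not proved the necessity part of Theorem~\ref{thm:offset} when some $q_g>1$, because our argument uses independence between the random effects that can diverge and those that cannot. Also, the instances in Theorem~\ref{thm:hard} link many random effects within one group of observations. The theorem says nothing about the complexity of the comparison in Proposition~\ref{prop:boundary}.

\appendix

\section*{Appendix 1: An algorithm for finding the largest separable set}

For $\mathcal O\subseteq\{1,\ldots,n\}$, define the subspaces
\[
B(\mathcal O)=\{x_i:i\in\mathcal O\}^\perp,\qquad
U_g(\mathcal O)=\{z_{igl}:i\in\mathcal O,\ 1\le l\le m_g\}^\perp,
\]
and the polyhedral cone
\[
\mathcal C(\mathcal O)=\{(b,v):b\in B(\mathcal O),\ v_{gl}\in U_g(\mathcal O),\ s_it_i(b,v)\ge0\ \text{ for all } i,g,l\}.
\]

\begin{algo}\label{alg:lp}
Set $\mathcal O\leftarrow\emptyset$ and repeat the following steps.
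\begin{tabbing}
\enspace Maximize $\sum_iw_i$ over $(b,v)\in\mathcal C(\mathcal O)$ and $0\le w_i\le\min\{1,s_it_i(b,v)\}$\\
\enspace Set $\mathcal O'\leftarrow\{i:w_i=0\}$\\
\enspace If $\mathcal O'=\mathcal O$, return $\mathcal N^*=\{1,\ldots,n\}\setminus\mathcal O$ and stop\\
\enspace Otherwise set $\mathcal O\leftarrow\mathcal O'$
\end{tabbing}
\end{algo}

Since $\mathcal C(\mathcal O)$ is a convex cone, it contains a point at which $s_it_i\ge1$ simultaneously for all $i$ such that $t_i$ is not identically zero on the cone. Hence, for any optimal solution,
\begin{equation}\label{eq:Oprime}
\mathcal O'=\{i:t_i=0\ \text{ on }\mathcal C(\mathcal O)\}.
\end{equation}

\section*{Appendix 2: Proofs}

We use the theorem of Pr\'ekopa (1973) in the following form: if $\mathcal D$ is a convex set of pairs $(a,\xi)$ and $\xi$ is standard normal, then $a\mapsto\pr\{(a,\xi)\in\mathcal D\}$ is log-concave.

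Suppose that $(b,U,v)$ shows $\mathcal N$ to be separable. We associate with it the parameter value $\theta_0=(b,\Pi_1,\ldots,\Pi_G)$, where $\Pi_g$ is the orthogonal projection onto $U_g$, and we write $\Pi\xi=(\Pi_g\xi_{gl})$. By \eqref{eq:null}, $t_i(b,\Pi\xi)=0$ for all $\xi$ when $i\notin\mathcal N$. By \eqref{eq:strict}, the set of $\xi$ with $s_it_i(b,\Pi\xi)>0$ for all $i\in\mathcal N$ is open and contains $v$. Therefore
\begin{equation}\label{eq:positive}
\pr\{s_it_i(b,\Pi\xi)>0,\ i\in\mathcal N\}>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Suppose that a nonempty set $\mathcal N$ is separable. Then $\theta_0\ne0$. Applying Fatou's lemma to \eqref{eq:lik} and using \eqref{eq:positive} gives
\begin{equation}\label{eq:ray}
\liminf_{r\to\infty}L(r\theta_0)\ge\pr\{s_it_i(b,\Pi\xi)>0,\ i\in\mathcal N\}\prod_{i\notin\mathcal N}\pr(e_i<s_io_i)>0.
\end{equation}
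Hence some likelihood region is unbounded.

Conversely, suppose that some likelihood region is not compact. It is closed, so there is a sequence $\theta_k$ with $L(\theta_k)\ge c>0$ and $r_k=\|\theta_k\|\to\infty$. Passing to a subsequence, we may assume that $\theta_k/r_k\to(b,A_1,\ldots,A_G)\ne0$. Write $\tau_i=t_i(b,A\xi)$, where $A\xi=(A_g\xi_{gl})$. For every $\xi$, the predictor under $\theta_k$ satisfies $\eta_i/r_k\to\tau_i$. If $s_i\tau_i<0$ for some $i$, the conditional probability of the data given $\xi$ tends to zero. Thus
\[
\pr(s_i\tau_i\ge0,\ i=1,\ldots,n)\ge c.
\]
Each $\tau_i$ with positive variance is almost surely nonzero. We can therefore fix a value of $\xi$ at which all $s_i\tau_i\ge0$, with strict inequality whenever $\tau_i$ has positive variance.

Let $v=A\xi$, let $U_g$ be the range of $A_g$, and let $\mathcal N=\{i:s_i\tau_i>0\}$. If $i\notin\mathcal N$, then $\tau_i$ has zero variance, so $A_gz_{igl}=0$ for all $g,l$ and $x_i^\T b=\tau_i=0$. Thus $\mathcal N$ is separable. If it were empty, Assumption~\ref{ass:rank} would force $b=0$ and all $A_g=0$. Hence the data are separated.

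Finally, under overlap, the continuous function $L$ attains its maximum on the nonempty compact set $\{\theta:L(\theta)\ge L(0)\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Suppose that a nonempty set is separable. If all $U_g=\{0\}$, then (i) fails. If some $U_g=\R$, then no observation satisfies \eqref{eq:null}, so (ii) fails.

Conversely, if (i) fails, take all $U_g=\{0\}$ and $\mathcal N=\{i:x_i^\T b\ne0\}$, which is nonempty by Assumption~\ref{ass:rank}. If (ii) fails, take all $U_g=\R$ and $\mathcal N=\{1,\ldots,n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}(i)]
If $i\in\mathcal O$, then $t_i$ vanishes on $\mathcal C(\mathcal O)$. So $\mathcal O\subseteq\mathcal O'$ by \eqref{eq:Oprime}, and the subspaces $B(\mathcal O)$ and $U_g(\mathcal O)$ can only shrink. If an update leaves all of them unchanged, the cone is unchanged and the next iteration is the last. At most $p+\sum_gq_g$ updates can reduce a dimension, which gives the stated number of iterations. The coefficients of each linear program are taken directly from the data, so each is solvable in polynomial time (Khachiyan, 1979).

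At termination, the optimal $(b,v)$ and the subspaces $U_g(\mathcal O)$ satisfy \eqref{eq:strict} and \eqref{eq:null} for $\mathcal N^*$. Thus $\mathcal N^*$ is separable.

Now let $(b,U,v)$ show that some set $\mathcal N$ is separable. We claim that $\mathcal O\cap\mathcal N=\emptyset$ at every iteration. This is true initially. If it holds for $\mathcal O$, then \eqref{eq:null} gives $b\in B(\mathcal O)$ and $U_g\subseteq U_g(\mathcal O)$, so $(b,v)\in\mathcal C(\mathcal O)$. By \eqref{eq:strict} and \eqref{eq:Oprime}, it then holds for $\mathcal O'$. Hence $\mathcal N\subseteq\mathcal N^*$.
\end{proof}

From now on, let $\mathcal O$ be the complement of $\mathcal N^*$. The likelihood $L_{\mathcal O}$ of the observations in $\mathcal O$ depends on $\theta$ only through the orthogonal projection of $\beta$ onto $B(\mathcal O)^\perp$ and the covariance matrices of the projections of the $u_{gl}$ onto $U_g(\mathcal O)^\perp$. These parameters define a \emph{reduced model} of the form \eqref{eq:model}, which satisfies Assumption~\ref{ass:rank}. If $\mathcal O=\emptyset$, the reduced model has no parameters and $L_{\mathcal O}=1$.

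\begin{lemma}\label{lem:reduced}
All likelihood regions of the reduced model are compact.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:compact}, it suffices to prove overlap. Suppose that $(b',U',v')$ shows a nonempty set $\mathcal N'\subseteq\mathcal O$ to be separable in the reduced model. Let $(b,U,v)$ show $\mathcal N^*$ to be separable in the full model, and consider
\[
(b'+\kappa b,\ U'+U,\ v'+\kappa v).
\]
For large $\kappa$, this satisfies \eqref{eq:strict} on $\mathcal N^*$. It satisfies \eqref{eq:strict} on $\mathcal N'$, because $t_i(b,v)=0$ there. On $\mathcal O\setminus\mathcal N'$ it satisfies \eqref{eq:null}, because both triples do. So $\mathcal N^*\cup\mathcal N'$ is separable, contradicting Theorem~\ref{thm:lp}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}(ii)]
For $i\in\mathcal O$, $E_\theta(\eta_i^2)$ is a continuous function of the reduced parameters. Since $L\le L_{\mathcal O}$, Lemma~\ref{lem:reduced} shows that it is bounded on each likelihood region.

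For $i\in\mathcal N^*$, take $\theta_0$ associated with $\mathcal N^*$. By \eqref{eq:ray}, the points $r\theta_0$ lie in one likelihood region for all large $r$. By \eqref{eq:positive},
\[
E_{r\theta_0}\{(\eta_i-o_i)^2\}=r^2E\{t_i(b,\Pi\xi)^2\}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:offset}]
Sufficiency follows from Theorem~\ref{thm:compact}. For necessity, suppose that $\mathcal N^*\ne\emptyset$, and take
\[
o_i=0\quad(i\in\mathcal O),\qquad o_i=-Ts_i\quad(i\in\mathcal N^*).
\]
We show that there is no maximizer when $T$ is large.

\emph{Step 1: splitting the parameters.}
Call the $g$th term hidden if $z_{igl}=0$ for all $i\in\mathcal O$ and all $l$, and visible otherwise. Write $\theta=\theta^{\mathrm v}+\theta^{\mathrm h}$. Here $\theta^{\mathrm v}$ consists of the projection of $\beta$ onto $B(\mathcal O)^\perp$ and the standard deviations of the visible terms, while $\theta^{\mathrm h}$ consists of the projection onto $B(\mathcal O)$ and the standard deviations of the hidden terms. Correspondingly,
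\[
\eta_i=o_i+\eta_i^{\mathrm v}+\eta_i^{\mathrm h}.
\]
The vectors $\eta^{\mathrm v}$ and $\eta^{\mathrm h}$ are independent, and $\eta_i^{\mathrm h}=0$ for $i\in\mathcal O$. Because every $q_g=1$, the parameters of the reduced model are exactly $\theta^{\mathrm v}$. Define
\[
W=\prod_{i\in\mathcal O}\pr(e_i<s_i\eta_i^{\mathrm v}\mid\eta^{\mathrm v}),\qquad
D=\max_{i\in\mathcal N^*}(s_i\eta_i^{\mathrm v}-e_i),\qquad
H(t)=\pr(s_i\eta_i^{\mathrm h}>t,\ i\in\mathcal N^*).
\]
Then $0<W\le1$ and $E(W)=L_{\mathcal O}$. The function $H$ is nonincreasing and, by Pr\'ekopa's theorem, log-concave.

\emph{Step 2: two bounds.}
For $i\in\mathcal N^*$, the event $e_i<s_i\eta_i$ implies $s_i\eta_i^{\mathrm h}>T-D$. Since $\eta^{\mathrm h}$ is independent of $(W,D)$,
\begin{equation}\label{eq:upper}
L(\theta)\le E\{WH(T-D)\}.
\end{equation}
On the other hand, Fatou's lemma gives
\begin{equation}\label{eq:lower}
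\sup_\Theta L\ge\liminf_{r\to\infty}L(\theta^{\mathrm v}+r\theta^{\mathrm h})\ge E(W)H(0)
\end{equation}
for every $\theta$. The value $\theta_0$ associated with $\mathcal N^*$ has zero visible part. By \eqref{eq:positive}, the right-hand side of \eqref{eq:lower} at $\theta_0$ is a number $c\in(0,1]$, which does not depend on $T$.

\emph{Step 3: choice of $T$.}
By Lemma~\ref{lem:reduced}, the set $\{\theta^{\mathrm v}:L_{\mathcal O}\ge c\}$ is compact, and it too does not depend on $T$. By Assumption~\ref{ass:link}, $E(e^{\lambda_0D})$ is bounded on this set by a constant $C$. Fix $T>0$ such that
\begin{equation}\label{eq:T}
Ce^{-\lambda_0T/2}\le c/2,\qquad(2/T)\log(2/c)\le\lambda_0.
\end{equation}

\emph{Step 4: contradiction.}
Suppose that $\theta$ maximizes $L$. Then $E(W)\ge L(\theta)\ge c$, so $E(e^{\lambda_0D})\le C$. From \eqref{eq:upper}, \eqref{eq:T} and Markov's inequality,
\[
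c\le H(T/2)+\pr(D>T/2)\le H(T/2)+c/2.
\]
Thus $H(T/2)\ge c/2$. The concave function $\log H$ is therefore finite near zero and has a supporting line there, so for some $\lambda\ge0$,
\begin{equation}\label{eq:support}
H(t)\le H(0)e^{-\lambda t}\qquad(t\in\R).
\end{equation}
Taking $t=T/2$ gives $\lambda\le(2/T)\log(2/c)\le\lambda_0$.

Inequality \eqref{eq:support} is strict for all large $t$, because $H(t)$ is bounded by the upper tail of a possibly degenerate normal variable. The $e_i$ are independent and unbounded above, so $T-D$ exceeds any given bound with positive probability. Since $W>0$, it follows from \eqref{eq:upper} that
\[
L(\theta)<H(0)\,E\{We^{\lambda(D-T)}\}.
\]
Jensen's inequality, under the probability measure with density $W/E(W)$, gives
\[
\frac{E\{We^{\lambda(D-T)}\}}{E(W)}
\le\left[\frac{E\{We^{\lambda_0(D-T)}\}}{E(W)}\right]^{\lambda/\lambda_0}
\le\left(\frac{Ce^{-\lambda_0T}}{c}\right)^{\lambda/\lambda_0}\le1.
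\]
Hence $L(\theta)<E(W)H(0)$. By \eqref{eq:lower}, $\theta$ is not a maximizer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
Let $l(i)$ be the block containing the $i$th observation. Then
\[
L_\infty(b)=\pr\{s_i(x_i^\T b+\xi_{l(i)})>0,\ i=1,\ldots,n\},
\]
which is log-concave by Pr\'ekopa's theorem.

Consider a sequence $\theta_k$ with $\|\theta_k\|\to\infty$ and $\theta_k/\|\theta_k\|\to(b,a)$. If $a=0$, then $b\ne0$, so some $s_ix_i^\T b<0$ by condition (i), and $L(\theta_k)\to0$. If $a>0$, then $L(\theta_k)\to L_\infty(b/a)$ by dominated convergence. Every unbounded sequence has a subsequence of one of these types, and every value of $b/a$ can occur. This proves the formula for the upper limit, which we denote by $\ell$.

A maximizer must have likelihood at least $\ell$. Conversely, suppose that $L(\theta)\ge\ell$. Either $\theta$ is a maximizer, or $L(\theta')>\ell$ for some $\theta'$. In the second case $\{L\ge L(\theta')\}$ is compact and contains a maximizer.
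\end{proof}

To prove Theorem~\ref{thm:hard}, we take all responses equal to one and write $\sigma$ for the standard deviation of the random effects. Put $h=2F-1$. For both links, $h$ is odd and increasing, and
\[
|h(t)|\le|t|,\qquad h(1)^2<1/2,\qquad E|\varepsilon_i|\le2.
\]
A group of $k$ observations with predictors $\sigma z_i^\T\xi$ has likelihood ratio, relative to $\sigma=0$,
\[
R(\sigma)=E\prod_{i=1}^k\{1+h(\sigma z_i^\T\xi)\}\le2^k.
\]
We use three such groups. Group $A$ has two observations, with $z_i^\T\xi$ equal to $\xi_1$ and $a\xi_2-\xi_1$, where $a>0$. Group $B$ has two observations, both with $z_i^\T\xi=\xi_1$. Given a partial order $P$ on $d$ elements, group $P$ has one observation with $z_i^\T\xi=\xi_{l'}-\xi_l$ for each of the $k$ pairs $l\prec l'$. Let $e(P)$ be the number of linear extensions of $P$, and put
\[
\alpha=(2/\pi)\arctan a,\qquad\rho=2^ke(P)/d!,\qquad C=2^{k+1}k+16.
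\]

\begin{lemma}\label{lem:groups}
For all $\sigma>0$,
\begin{alignat*}{2}
R_A(\sigma)&\le1,&\qquad|R_A(\sigma)-\alpha|&\le C/\sigma,\\
R_P(\sigma)&\le1+C\sigma,&|R_P(\sigma)-\rho|&\le C/\sigma,\\
R_B(\sigma)&\le1+\sigma^2,&R_B(\sigma)&\le2\exp[-1/\{10(1+\sigma)\}].
\end{alignat*}
Moreover, $R_B(\sigma)\to2$ as $\sigma\to\infty$.
\end{lemma}

\begin{proof}
All the $z_i$ have norm at least one. The events $\varepsilon_i<\sigma z_i^\T\xi$ and $z_i^\T\xi>0$ can differ only if $|z_i^\T\xi|\le|\varepsilon_i|/\sigma$, which has probability at most $2/\sigma$. So, for any of the groups, with $k'$ observations,
\[
\big|R(\sigma)-2^{k'}\pr(z_i^\T\xi>0\text{ for all }i)\big|\le2^{k'+1}k'/\sigma.
\]
The probabilities here are $(\arctan a)/(2\pi)$ for $A$, $e(P)/d!$ for $P$, and $1/2$ for $B$. This proves the two bounds involving $C/\sigma$ and the limit of $R_B$.

For $A$, we have $R_A(\sigma)=1+E[h(\sigma\xi_1)h\{\sigma(a\xi_2-\xi_1)\}]$. The conditional expectation of the second factor given $\xi_1$ is odd and decreasing in $\xi_1$, so $R_A\le1$.

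For $P$, telescoping the product gives
\[
|R_P(\sigma)-1|\le2^k\sum_iE|h(\sigma z_i^\T\xi)|\le2^{k+1}k\sigma.
\]

For $B$, we have $R_B(\sigma)=1+E\{h(\sigma\xi_1)^2\}\le1+\sigma^2$. With $\phi$ the standard normal density,
\[
2-R_B(\sigma)\ge\tfrac12\pr\{|\xi_1|\le1/(1+\sigma)\}\ge\frac{\phi(1)}{1+\sigma}\ge\frac{1}{5(1+\sigma)}.
\]
The last bound of the lemma follows from $1-t\le e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given $P$ and an integer $j$ with $1\le j\le d!$, we construct a data set for which the estimate exists if and only if $e(P)\le j$.

Let $M$ be the least integer with $2^M>6\,d!$, and put $\delta=1/(5\,d!)$. Choose a rational $a>0$ such that
\begin{equation}\label{eq:alpha}
\frac{1}{j+2/3}\le\frac{\alpha\,2^{k+M}}{d!}\le\frac{1}{j+1/3}.
\end{equation}
The permitted values of $\alpha$ form a subinterval of $[2^{-k-M-1},1/8]$ whose length is at least $2^{-k-M}/(12\,d!)$. Since $k\le d^2$ and $M=O(1+d\log d)$, such an $a$ can be found by evaluating a tangent to polynomially many bits. Next, choose an integer $K\ge2$ such that
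\begin{equation}\label{eq:K}
(C+M)K^{-1/2}<\log(1+\delta),\qquad
CK^{-1/2}\le\alpha,\qquad
\frac{C(\alpha^{-1}+d!)}{K}<\frac{1}{10(M+1)}.
\end{equation}
A power of two with polynomially many bits suffices.

The data consist of group $A$ with its regressors multiplied by $K^2$, group $P$ with its regressors multiplied by $K$, and $M$ copies of group $B$. Different groups involve disjoint sets of random effects. The data have polynomial size, and
\[
R(\sigma)=\frac{L(\sigma)}{L(0)}=R_A(K^2\sigma)\,R_P(K\sigma)\,R_B(\sigma)^M.
\]
By Lemma~\ref{lem:groups}, $R(\sigma)\to\Lambda=\alpha\rho2^M$ as $\sigma\to\infty$.

If $e(P)\le j$, then \eqref{eq:alpha} gives $\Lambda<1=R(0)$. By continuity, the supremum of $R$ is attained.

If $e(P)\ge j+1$, then \eqref{eq:alpha} gives $\Lambda\ge1+1/(3j+2)\ge1+\delta$. We show that $R(\sigma)<\Lambda$ for every finite $\sigma$, applying Lemma~\ref{lem:groups} and \eqref{eq:K} on three ranges.

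For $0\le\sigma\le K^{-3/2}$,
\[
R(\sigma)\le(1+CK^{-1/2})(1+K^{-3})^M\le\exp\{(C+M)K^{-1/2}\}<1+\delta\le\Lambda.
\]

For $K^{-3/2}\le\sigma\le1/M$, we have $R_A(K^2\sigma)\le\alpha+CK^{-1/2}\le2\alpha$ and $R_B(\sigma)^M\le(1+M^{-2})^M<3$. Therefore
\[
R(\sigma)\le6\alpha2^k<\alpha2^{k+M}/d!\le\Lambda.
\]

For $\sigma\ge1/M$, we use $\rho\ge1/d!$ and $1+\sigma\le(M+1)\sigma$ to obtain
\[
R(\sigma)\le\Lambda\exp\left\{\frac{C}{\alpha K^2\sigma}+\frac{C\,d!}{K\sigma}-\frac{1}{10(M+1)\sigma}\right\}<\Lambda.
\]
Hence the supremum is $\Lambda$ and is not attained.

Binary search over $j$ now determines $e(P)$ from polynomially many decisions about existence. The result follows from the theorem of Brightwell and Winkler (1991).
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Albert, A. and Anderson, J. A. (1984). On the existence of maximum likelihood estimates in logistic regression models. \emph{Biometrika} \textbf{71}, 1--10.

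Breslow, N. E. and Clayton, D. G. (1993). Approximate inference in generalized linear mixed models. \emph{J. Am. Statist. Assoc.} \textbf{88}, 9--25.

Brightwell, G. and Winkler, P. (1991). Counting linear extensions. \emph{Order} \textbf{8}, 225--242.

Khachiyan, L. G. (1979). A polynomial algorithm in linear programming. \emph{Soviet Math. Dokl.} \textbf{20}, 191--194.

Natarajan, R. and McCulloch, C. E. (1995). A note on the existence of the posterior distribution for a class of mixed models for binomial responses. \emph{Biometrika} \textbf{82}, 639--643.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} \textbf{34}, 335--343.

Sablica, L., Hornik, K. and Rusch, T. (2026). The geometry of existence and uniqueness of maximum likelihood estimation in categorical response models. arXiv:2610.08100.

Santner, T. J. and Duffy, D. E. (1986). A note on A. Albert and J. A. Anderson's conditions for the existence of maximum likelihood estimates in logistic regression models. \emph{Biometrika} \textbf{73}, 755--758.

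Silvapulle, M. J. (1981). On the existence of maximum likelihood estimators for the binomial response models. \emph{J. R. Statist. Soc.} B \textbf{43}, 310--313.

Sterzinger, P. and Kosmidis, I. (2023). Maximum softly-penalized likelihood for mixed effects logistic regression. \emph{Statist. Comp.} \textbf{33}, 53.

Waite, T. W. and Woods, D. C. (2015). Designs for generalized linear models with random block effects via information matrix approximations. \emph{Biometrika} \textbf{102}, 677--693.

\endgroup
\end{document}
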